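\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}
\newcommand{\KK}{\mathbf K}
\newcommand{\YY}{\mathcal Y}
\newcommand{\EE}{\mathcal E}
\newcommand{\cc}{\mathrm c}
\newcommand{\sn}{\mathrm s}
\newcommand{\fin}{\hfill{\it Q.E.D.}\medskip}

\begin{document}

\title[Scalar Fields with Non-Decaying Mass]{Propagation of Scalar Fields with Non-Decaying Mass in Pre-Big Bang Cosmologies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study conformally coupled Klein-Gordon fields on two FLRW Aeons glued along a Bang Surface. We determine exactly for which masses a transmission condition exists. We prove that linear fields, and large solutions of the cubic equation, can cross the surface without any decay of the mass, and we compute the sharp loss of regularity.
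\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the passage of a massive scalar field from one Aeon to the next, in Penrose's Conformal Cyclic Cosmology \cite{ccc} or through a singular bounce. The setting is that of Bachelot \cite{B}. The cylinder $[\tau_-,\tau_+]\times\KK$, where $\dim\KK=n$, carries the bridging metric $g=d\tau^2-\gamma$. The Bang Surface $\Sigma=\{\tau=0\}$ separates the Previous Aeon $\tau<0$ from the Present Aeon $\tau>0$, whose physical metrics are $\hat\Omega^2(\tau)g$ and $\check\Omega^2(\tau)g$. Hats and checks refer to these two Aeons, and are omitted in statements that apply to either. If $u$ is a conformally coupled field of mass $m(\tau)$, then $\varphi=|\Omega|^{\frac{n-1}2}u$ solves
\begin{equation}\label{KG}
\partial_\tau^2\varphi+L\varphi+V\varphi=F,\qquad L:=-\Delta_\KK+\tfrac{n-1}{4n}R_\gamma,\qquad V:=m^2\Omega^2 .
\end{equation}
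Here $F$ is a given source or, for $n=3$, the self-interaction $-\kappa|\varphi|^2\varphi$ with $\kappa>0$.

The main results of \cite{B}, Theorems 4.4 and 5.3, assume in both Aeons that
\begin{equation}\label{decay}
\int|\tau|\,V(\tau)\,d\tau<\infty .
\end{equation}
The Riccati equation $\partial_\tau A-A^2=V$ then has integrable solutions near $\Sigma$, and matching the limits of $\varphi$ and $\partial_\tau\varphi+A\varphi$ gives a homeomorphism between the Cauchy data at $\tau_-$ and at $\tau_+$. In a De Sitter Aeon, (\ref{decay}) says that $m^2$ is integrable in proper time. Every constant positive mass is therefore excluded.

We dispense with (\ref{decay}), and replace the two limits above by the Wronskians of $\varphi$ with the solutions of $\partial_\tau^2y+Vy=0$. Our results are the following.

\begin{enumerate}
\item Boundary values that are pointwise linear combinations of $\varphi$ and $\partial_\tau\varphi$ can parametrize the modes if and only if this ordinary differential equation is in Weyl's limit circle case. They are then necessarily Wronskians (Theorem \ref{weyl}).
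\item Linear fields cross $\Sigma$ whenever, in each Aeon, the equation is non-oscillatory or $V$ increases towards $\Sigma$ (Theorem \ref{linear}). No regularity or growth condition is needed. This covers a constant mass in any expanding Aeon.
\item For a constant mass in a De Sitter Aeon with Hubble rate $H$, followed by a Big Bang, the best transmission condition loses exactly
\begin{equation}\label{dsloss}
\tfrac12-\sqrt{\max\left(0,\tfrac14-\tfrac{m^2}{H^2}\right)}
\end{equation}
derivatives. More generally we compute the loss for all non-oscillatory or adiabatic masses. Among these, (\ref{decay}) is necessary and sufficient for reaching a Big Bang without loss (Theorem \ref{loss}).
\item For the same two classes, solutions of the cubic equation of arbitrary size have the same space of asymptotic data as free fields, and they cross $\Sigma$ with the same loss (Theorem \ref{nonlinear}). This covers a constant mass in any accelerating Aeon whose Hubble rate is monotone, in particular De Sitter and power law expansions.
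\end{enumerate}
Some structure on the mass is unavoidable. Examples \ref{steps} and \ref{blow} give bounded masses in a De Sitter Aeon for which no transmission condition exists, or for which free fields cross $\Sigma$ while a cubic field does not.

The linear asymptotics in a single Aeon have been much studied. Vasy \cite{vasy} developed scattering theory for constant masses on asymptotically De Sitter spaces, and Ringstr\"om \cite{ring} treated general systems with convergent asymptotics. Sharp Sobolev isomorphisms for the wave equation are due to Cicortas \cite{cic} on De Sitter space and to Li \cite{li} on Kasner spacetimes. Singular time-dependent masses, including $c\tau^{-2}$, are considered in \cite{dkr}, \cite{hiro} and \cite{RIP}. For constant masses in De Sitter space our linear estimates reduce to known Bessel asymptotics; what is new in the linear part is the range of masses and the necessary conditions. For semilinear equations on expanding backgrounds, see \cite{baskin}, \cite{GY}, \cite{NY}. In particular, Nakamura and Yoshizumi \cite{NY} prove global existence for large data and scattering for small data. Friedrich \cite{fried} treats the coupled Einstein equations for the mass that makes the field conformally invariant. We know of no earlier large data completeness theorem covering the masses of item (4).

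The one-dimensional tools are classical: Weyl's boundary values \cite{weyl}, Hille's bound \cite{hille}, Sonin and Liouville-Green energies \cite{hartman}, and the Ermakov-Lewis invariant \cite{lewis}. Splitting a mode of frequency $k$ at $|\tau|=1/k$ is standard in the works above. When $V$ grows faster than $\tau^{-2}$ we also need a Strichartz estimate that is uniform up to $\Sigma$. We obtain it from spectral cluster bounds by rounding the spectrum, as in \cite{BLP}; the orthogonality in time comes here from a Wronskian identity and Hilbert's inequality.

Two nonlinear questions remain open. We do not know whether large cubic fields have asymptotic data when $V$ is merely monotone. Also, when $d>0$ derivatives are lost, we continue the cubic field only for data in $H^{1+d}\times H^d$, although its asymptotic data exist in the whole energy space. Going lower would require global well-posedness below the energy space. As in the main theorems of \cite{B}, the geometry is fixed and $m$, $\Omega$ depend only on time.

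\section{Geometrical and Functional Setting}

Let $(\KK,\gamma)$ be a complete smooth Riemannian manifold with bounded scalar curvature $R_\gamma$. Fix $\lambda_0\geq0$ with $L+\lambda_0\geq1$, and put $\omega=(L+\lambda_0)^{1/2}$. We write $\|\cdot\|$ for the norm of $L^2(\KK)$ and $H^s$ for the space with norm $\|\omega^s\cdot\|$. It is the usual Sobolev space if $|s|\leq2$, and for all $s$ if $\KK$ has bounded geometry. We set $X^s=H^s\times H^{s-1}$ and $X^\infty=\bigcap_sX^s$.

In each Aeon we use the variable $t=|\tau|\in(0,T]$, and a prime denotes $\partial_t$. The function $\Omega$ is $C^2$ and does not vanish, and we always assume
$$0\leq V\in L^1_{loc}((0,T]).$$
An \emph{$H^s$-solution} of (\ref{KG}) belongs to $C^0((0,T];H^s)\cap C^1((0,T];H^{s-1})$. Its \emph{data} are $(\varphi(T),\varphi'(T))\in X^s$; they are related to the Cauchy data of $u$ by an isomorphism of $X^s$. Constants in $\lesssim$ and $\asymp$ do not depend on time or frequency, and $h>0$ denotes a small fixed time.

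Put $[f_1,f_2]=f_1f_2'-f_1'f_2$. Let $\YY$ be the plane of real solutions of $y''+Vy=0$. We fix a basis with $[y_1,y_2]=1$, which we declare orthonormal. Then
\begin{equation}\label{pluck}
[f_1,f_2]=[y_1,f_1][y_2,f_2]-[y_2,f_1][y_1,f_2].
\end{equation}
The \emph{traces} of $\varphi$ on $\Sigma$, when they exist, are
$$\Gamma_y\varphi:=\lim_{t\to0}[y,\varphi](t),\qquad y\in\YY .$$

We often use variation of constants in the following form. Let $u_1,u_2$ solve $u''+Uu=0$ with $[u_1,u_2]=a\neq0$. Let $\phi''+U\phi=f$, and write $(\phi,\phi')=z_1(u_1,u_1')+z_2(u_2,u_2')$. Then
\begin{equation}\label{voc}
z=a^{-1}([\phi,u_2],[u_1,\phi]),\qquad z'=a^{-1}f\,(-u_2,u_1).
\end{equation}

For $k\geq1$, let $\cc_k,\sn_k$ be the solutions of
\begin{equation}\label{mode}
\phi''+(k^2+V)\phi=0
\end{equation}
with data $(1,0)$ and $(0,k)$ at $T$. We call $V$ \emph{stable} if $\cc_k(t)$ and $\sn_k(t)$ are bounded uniformly in $k\geq1$ and $t\in(0,T]$. We shall see that each of the following conditions implies stability.

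\begin{itemize}
\item[(N)] \emph{Non-oscillatory:} some $y\in\YY$ has no zero near $0$. Equivalently, the Riccati equation has a real solution near $0$, integrable or not.
\item[(M)] \emph{Monotone:} $V$ is a non-increasing function of $t$ near $0$.
\item[(A)] \emph{Adiabatic:} near $0$, the Compton length $\ell:=V^{-1/2}$ is $C^2$, with $\ell(0^+)=0$, $0\leq\ell'<2$ and $\ell''\in L^1$. If $b:=\ell'(0^+)$ equals $2$, we also require $\ell''\leq0$.
\end{itemize}

Clearly (A) implies (M). By Sturm's comparison with $\sqrt t$, (N) holds if $V\leq1/(4t^2)$ near $0$. Condition (\ref{decay}) also implies (N). Indeed, iteration of $p(t)=t-\int_0^t(t-\sigma)V(\sigma)p(\sigma)d\sigma$ then gives $p\in\YY$, and with $q=p\int_t^hp^{-2}\in\YY$ we have
\begin{equation}\label{pq}
p/t\to1,\qquad p'\to1,\qquad q\to1,\qquad tq'\to0\qquad(t\to0).
\end{equation}

\begin{Example}\rm
If $\ell$ is $C^2$ and $\ell'$ is monotone near $0$, then (N) or (A) holds. Indeed, if $\ell(0^+)>0$ then $V$ is bounded. If $\ell(0^+)=0$, then either $\ell'\geq2$ near $0$, so that $V\leq1/(4t^2)$, or $0\leq\ell'<2$ near $0$, which gives (A).

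Now take a constant mass $m>0$ in the Previous Aeon. Then $\ell'=H/m$, where $H=\partial_\tau|\Omega|/\Omega^2$ is the Hubble rate. So (M) holds for every expanding Aeon, and (N) or (A) holds as soon as $H$ is monotone. In a spatially flat Aeon, the null energy condition makes $H$ monotone. For De Sitter space $V=m^2/(Ht)^2$. A scale factor growing like a power greater than $1$ of proper time gives (A) with $b=0$. Finally, (\ref{decay}) holds at a Big Bang or a Big Crunch if the mass is bounded.
\end{Example}

\section{Free Fields in One Aeon}

We first ask what a transmission condition can be. Call a matrix function $P:(0,T]\to M_2(\mathbb C)$ a \emph{boundary operator} if, for each $\lambda\in\RR$ and each non-zero solution of
\begin{equation}\label{lam}
\phi''+(\lambda+V)\phi=0,
\end{equation}
the vector $P(t)(\phi(t),\phi'(t))^\top$ has a non-zero limit as $t\to0$. The pair $(\phi,\partial_\tau\phi+A\phi)$ of \cite{B} is an example.

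\begin{Theorem}\label{weyl}
A boundary operator exists if and only if $\YY\subset L^2(0,T)$. In that case, the limit defined by any boundary operator is the image of $(\Gamma_{y_1}\phi,\Gamma_{y_2}\phi)$ under a fixed invertible matrix. Both necessity statements hold even if the defining property is assumed for only two distinct values of $\lambda$.
\end{Theorem}

{\it Proof.} Suppose that $\YY\subset L^2$, and apply (\ref{voc}) with $u_j=y_j$ and $f=-\lambda\phi$. Then $|z'|\leq|\lambda|(y_1^2+y_2^2)|z|$, so $z$ has a limit, which is non-zero if $\phi\neq0$. Hence the two Wronskians form a boundary operator. Moreover all solutions of (\ref{lam}) are in $L^2$. This is Weyl's argument.

Conversely, assume the property for $\lambda\neq\mu$. Let $U_\lambda$, $U_\mu$ be real fundamental matrices of determinant $1$. Then $PU_\lambda$ and $PU_\mu$ have invertible limits, hence so does $U_\lambda^{-1}U_\mu$. Let $\phi\neq0$ be a real solution for the value $\mu$. The vector $z=U_\lambda^{-1}(\phi,\phi')^\top$ has a non-zero limit, so its argument converges. By (\ref{voc}),
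$$(\arg z)'=(\lambda-\mu)\,\phi^2/|z|^2 .$$
Therefore $\phi\in L^2$. The first step, applied to $V+\mu$, gives $\YY\subset L^2$. It then shows that $U_0^{-1}U_\lambda$ has an invertible limit, and so does $PU_0$. We conclude by writing $P=(PU_0)U_0^{-1}$. \fin

To sum the modes we need bounds that are uniform in the frequency. Let $V$ be stable. Formula (\ref{voc}) with $u_1=\cc_1$, $u_2=\sn_1$, $f=y$ and Gronwall's lemma show that every $y\in\YY$ is bounded. A solution of (\ref{mode}) satisfies $[y,\phi]'=-k^2y\phi$. Hence $[y,\cc_k]$ and $[y,\sn_k]$ are $O(k^2)$ uniformly in $t$, and they converge as $t\to0$. We define
$$M_k:\YY\to\RR^2,\qquad M_ky:=(\Gamma_y\cc_k,\Gamma_y\sn_k).$$
This map is continuous in $k$, and (\ref{pluck}) gives
\begin{equation}\label{M}
\det M_k=k,\qquad\|M_k\|\lesssim k^2,\qquad\|M_k^{-1}\|=\|M_k\|/k\lesssim k .
\end{equation}
Sharper bounds hold under the following condition: for all $t_0\leq h$ and $y\in\YY$,
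\begin{equation}\label{H}
\int_{t_0}^TV\,dt\lesssim\frac1{t_0},\qquad\sup_{(0,t_0]}|y|\lesssim|y(t_0)|+t_0|y'(t_0)| .
\end{equation}

\begin{Lemma}\label{modes}
1) Condition (M) implies stability.

2) Condition (\ref{H}) holds under (N), and also under (M) if $V\asymp t^{-2}$ near $0$. It implies stability, the bound $\|M_k\|\lesssim k$, and
\begin{equation}\label{freeze}
|M_ky|\asymp k|y(1/k)|+|y'(1/k)|\qquad(k\geq1/h,\ y\in\YY).
\end{equation}

3) Assume (A) with $b<2$, and put $\ell_k=(k^2+V)^{-1/2}$. For $\phi=\alpha\cc_k+\beta\sn_k$ we have
\begin{equation}\label{adia}
\ell_k^{-1}|\phi|^2+\ell_k|\phi'|^2\asymp k(|\alpha|^2+|\beta|^2)\qquad\text{on }(0,h],
\end{equation}
and $|M_ky|\asymp k^{1/2}|y|$. Under (A) with $b=2$, we have $|M_ky|=k^{1/2+o(1)}$ for $y\neq0$.
\end{Lemma}

{\it Proof.} For a real solution of (\ref{mode}), the energy $\phi^2+k^{-2}\phi'^2$ changes on $[t_0,T]$ by a factor at most
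\begin{equation}\label{outer}
\exp\Big(k^{-1}\int_{t_0}^TV\,dt\Big).
\end{equation}

1) Sonin's energy $\phi^2+\phi'^2/(k^2+V)$ has differential $\phi'^2\,d\big((k^2+V)^{-1}\big)\geq0$ on $(0,h]$. We combine this with (\ref{outer}) for $t_0=h$.

2) If (M) holds and $V\asymp t^{-2}$, the same energy with $k=0$ gives (\ref{H}). Now assume (N), and let $q\in\YY$ be positive on $(0,2h]$. Since $q$ is concave, its tangent lines are non-negative at $0$ and at $2h$. Thus
\begin{equation}\label{conc}
-1/h\leq q'/q\leq1/t\qquad\text{on }(0,h].
\end{equation}
As $(q'/q)'\leq-V$, the first part of (\ref{H}) follows. The tangent at $t_0$ gives $q\leq2q(t_0)$ on $(0,t_0]$. The solution $r=q(t_0)\,q\int_t^{t_0}q^{-2}$ is positive, hence concave, on $(0,t_0)$. Since $r(t_0)=0$ and $r'(t_0)=-1$, we get $r\leq t_0$. The second part of (\ref{H}) now follows from
$$y=\frac{y(t_0)}{q(t_0)}\,q-\Big(y'(t_0)-\frac{q'(t_0)}{q(t_0)}y(t_0)\Big)r .$$

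Assume (\ref{H}), and take $t_0=1/k\leq h$. By (\ref{outer}), the matrix with columns $(\cc_k,\cc_k'/k)$ and $(\sn_k,\sn_k'/k)$ is uniformly bounded on $[t_0,T]$. Its determinant is $1$. Let $u_1,u_2\in\YY$ have data $(1,0)$ and $(0,k)$ at $t_0$. They are uniformly bounded on $(0,t_0]$. For a solution $\phi$ of (\ref{mode}), formula (\ref{voc}) with $a=k$ and $f=-k^2\phi$ gives $|z'|\lesssim k|z|$. Hence $|z|\asymp|z(t_0)|$ on $[0,t_0]$. This proves stability for $k\geq1/h$; for $1\leq k\leq1/h$ we argue in the same way with $t_0=h$. Moreover
$$\Gamma_{\alpha u_1+\beta u_2}\phi=k(\alpha z_2(0)-\beta z_1(0)).$$
The matrix formed by the vectors $z(0)$ for $\phi=\cc_k,\sn_k$ is bounded together with its inverse, so we obtain (\ref{freeze}). Finally, $y$ is bounded and $|y'(1/k)|\lesssim1+\int_{1/k}^TV\lesssim k$. Thus $\|M_k\|\lesssim k$.

3) Let $b<2$. For $k\geq0$ we have $\ell_k'=\ell'(1+k^2\ell^2)^{-3/2}$, and the last factor is monotone in $t$. Hence $0\leq\ell_k'\leq\sup\ell'<2$ and $\int_0^h|\ell_k''|\leq\int_0^h|\ell''|+2$. For a real solution of (\ref{mode}), put
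$$e=\ell_k^{-1}\phi^2+\ell_k\phi'^2-\ell_k'\phi\phi' .$$
Then $e\asymp\ell_k^{-1}\phi^2+\ell_k\phi'^2$ and $e'=-\ell_k''\phi\phi'$. So $e\asymp e(h)$ uniformly in $k$, and (\ref{adia}) follows from (\ref{outer}). The case $k=0$ shows that $\ell^{-1}y^2+\ell y'^2$ is bounded. Since $\ell_k/\ell\to1$ as $t\to0$, we obtain $\|M_k\|\lesssim k^{1/2}$. The lower bound follows from $\det M_k=k$.

If $b=2$, then $t^2V\to1/4$, so (\ref{freeze}) applies. In the variable $\sigma=-\log t$, the function $\zeta=t^{-1/2}y$ solves $\zeta_{\sigma\sigma}=o(1)\zeta$. For each $\varepsilon>0$, the logarithmic derivative of $\varepsilon^2\zeta^2+\zeta_\sigma^2$ is eventually at most $2\varepsilon$ in modulus. Hence $|y|+t|y'|=t^{1/2+o(1)}$. \fin

For $w=(w_1,w_2)$, we set
$$B(t)w=\cc_\omega(t)w_1+\sn_\omega(t)w_2,\quad B^*(t)f=(\cc_\omega(t)f,\sn_\omega(t)f),\quad\mathcal Jw=(-w_2,w_1).$$
To a field $\varphi$ we attach the function $w(t)$ defined by $\varphi=B(t)w$ and $\varphi'=B'(t)w$. In particular $w(T)=(\varphi(T),\omega^{-1}\varphi'(T))$.

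\begin{Proposition}\label{free}
Let $V$ be stable, $s\in\RR$ and $F\in L^1((0,T);H^{s-1})$. For any data in $X^s$, equation (\ref{KG}) has a unique $H^s$-solution, and $w\in C^0([0,T];H^s\times H^s)$. The traces exist in $H^{s-2}$, and
\begin{equation}\label{trace}
\Gamma_y\varphi=(M_\omega y)\cdot w(0).
\end{equation}
The map $W$ that sends the data to $w(0)$ is an affine homeomorphism from $X^s$ onto $H^s\times H^s$.
\end{Proposition}

{\it Proof.} By (\ref{outer}), the correspondence between $(\varphi,\varphi')\in X^s$ and $w\in H^s\times H^s$ is an isomorphism, locally uniformly on $(0,T]$. We apply (\ref{voc}) on the bounded spectral subspaces of $\omega$, and find that (\ref{KG}) is equivalent to
\begin{equation}\label{ode}
w'=\omega^{-1}\mathcal JB^*(t)\big(\lambda_0B(t)w+F\big).
\end{equation}
By stability, $B(t)$ and $B^*(t)$ are bounded uniformly in $t$, and they are strongly continuous for $t>0$. So (\ref{ode}) is uniquely solvable on $[0,T]$ from any initial time, including $0$. Finally $[y,\varphi]=[y,\cc_\omega]w_1+[y,\sn_\omega]w_2$, and (\ref{trace}) follows by dominated convergence. \fin

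\section{Crossing the Bang Surface without Mass Decay}

In view of Theorem \ref{weyl}, a \emph{transmission condition} is given by a linear isomorphism $G:\check\YY\to\hat\YY$, and reads
\begin{equation}\label{trans}
\check\Gamma_y\check\varphi=\hat\Gamma_{Gy}\hat\varphi\qquad\text{for all }y\in\check\YY .
\end{equation}
When $\hat V$ and $\check V$ are stable, we put
$$S_G(k)=(\hat M_kG\check M_k^{-1})^\top,\qquad\mu_G(k)=\|S_G(k)\|=\sup_{y\neq0}\frac{|\hat M_kGy|}{|\check M_ky|}.$$
We say that $G$ \emph{loses at most $d$ derivatives}, $d\geq0$, if $\mu_G(k)\lesssim k^d$ on the spectrum of $\omega$. By (\ref{M}), this always holds with $d=3$.

\begin{Theorem}\label{linear}
Assume that $\hat V$ and $\check V$ are stable; for instance, each satisfies (N) or (M). Let $G$ lose at most $d$ derivatives, let $s\in\RR$, and let $\hat F,\check F\in L^1(H^{s-1})$. For each $H^s$-solution $\hat\varphi$, there is a unique $H^{s-d}$-solution $\check\varphi$ satisfying (\ref{trans}). The map $\mathfrak S_G$ from the data of $\hat\varphi$ to those of $\check\varphi$ is continuous from $X^s$ to $X^{s-d}$, and so is the map in the reverse direction.

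In particular, $\mathfrak S_G$ is a homeomorphism of $X^s$ if $d=0$. Without sources it is always a homeomorphism of $X^\infty$, and $\mathfrak S_GX^s\subset X^{s-d}$ holds only if $G$ loses at most $d$ derivatives.
\end{Theorem}

{\it Proof.} By (\ref{trace}), condition (\ref{trans}) is equivalent to $\check w(0)=S_G(\omega)\hat w(0)$. Thus
\begin{equation}\label{S}
\mathfrak S_G=\check W^{-1}S_G(\omega)\hat W .
\end{equation}
Since $\det S_G(k)=\det G$, we have $\|S_G(k)^{-1}\|\asymp\mu_G(k)$. The direct statements now follow from Proposition \ref{free}. Conversely, if $\mathfrak S_GX^s\subset X^{s-d}$, then $\omega^{-d}S_G(\omega)$ is bounded by the closed graph theorem. As $\mu_G$ is continuous, $k^{-d}\mu_G(k)$ is bounded on the spectrum. \fin

We now compute $\mu_G$ when the Present Aeon satisfies (\ref{decay}), as it does at a Big Bang with bounded mass.

\begin{Theorem}\label{loss}
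Assume that $\check V$ satisfies (\ref{decay}), and that $\hat V$ satisfies (N) or (A). Let $\check p$ be as in (\ref{pq}), and put $y=G\check p$. Then, as $k\to\infty$,
$$\mu_G(k)\asymp
\begin{cases}
k\,|y(1/k)|&\text{under (N)},\\
k^{1/2}&\text{under (A) with }b<2,
\end{cases}$$
and $\mu_G(k)=k^{1/2+o(1)}$ under (A) with $b=2$. Every $G$ loses at most one derivative. A transmission condition without loss exists if and only if $\hat V$ satisfies (\ref{decay}).
\end{Theorem}

{\it Proof.} By (\ref{pq}) and (\ref{freeze}), we have $|\check M_k(\alpha\check q+\beta\check p)|\asymp k|\alpha|+|\beta|$. Hence
$$\mu_G(k)\asymp|\hat M_kG\check p|+k^{-1}|\hat M_kG\check q| .$$
The second term is bounded, because $\|\hat M_k\|\lesssim k$. The product of the two terms is bounded below, because $\det\hat M_k=k$. Therefore
\begin{equation}\label{mu}
\mu_G(k)\asymp|\hat M_ky|\lesssim k .
\end{equation}
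Under (N), $y$ has a constant sign near $0$ by Sturm's theorem, so $|y'|\leq|y|/t$ near $0$ by (\ref{conc}). The asymptotics now follow from Lemma \ref{modes}.

If $\hat V$ satisfies (\ref{decay}), any $G$ with $G\check p=\hat p$ has no loss. Conversely, suppose that $G$ has no loss. The spectrum of $\omega$ is unbounded, so (A) is excluded. Hence (N) holds, and $|y(t)|/t$ is bounded along a sequence tending to $0$. We may assume $y>0$ near $0$. Then $y/t$ is non-increasing by (\ref{conc}), so $y\asymp t$ and $y'$ is bounded. Integrating $y''=-\hat Vy$ gives (\ref{decay}). \fin

\begin{Remark}\rm
The conditions of \cite{B} are a special case of (\ref{trans}). Given an integrable Riccati solution $A$, take $q=\exp(-\int_0^\tau A)$ and $p=q\int_0^tq^{-2}$ in each Aeon. Then
$$[q,\varphi]=\operatorname{sgn}(\tau)\,q\,(\partial_\tau\varphi+A\varphi),\qquad[p,\varphi]=(p/q)[q,\varphi]-\varphi/q .$$
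So these conditions correspond to $G\check p=\hat p$, $G\check q=-\hat q$, for which $d=0$.

For a constant mass $m\leq H/2$ in De Sitter space, the smallest solution is $y=t^{1/2+\nu}$, with $\nu^2=\frac14-\frac{m^2}{H^2}$. For $m>H/2$, (A) holds with $b=H/m<2$. This gives (\ref{dsloss}). Note also that if both Aeons satisfy (A) with $b<2$, then no $G$ has any loss, by Lemma \ref{modes}.
\end{Remark}

\begin{Example}\label{steps}\rm
In the next two cases $V\asymp t^{-2}$, so they describe masses in a De Sitter Aeon that lie between two positive constants. The intervals are placed consecutively towards $t=0$, for $j=0,1,\dots$.

(a) Let $V=4^{j+1}$ on an interval of length $\pi2^{-j-2}$, and then $V=4^j$ on an interval of length $\pi2^{-j-1}$. Each interval is a quarter period. The solution with data $(1,0)$ at $T$ begins the $j$-th pair with $|y|=2^j$ and $y'=0$. Hence $y\notin L^2$, and no boundary operator exists.

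(b) Let $V=4^j$ on an interval of length $\pi2^{-j}$. Then (M) holds and (\ref{decay}) fails. Each interval is a half period, so the solution with data $(0,1)$ at $T$ satisfies $|y|\lesssim t$ and $|y'|\leq1$. The proof of (\ref{mu}) applies, and (\ref{freeze}) shows that there is no loss if $G\check p=y$. Thus (A) cannot be replaced by (M) in the last assertion of Theorem \ref{loss}.
\end{Example}

\section{The Self-Interacting Field}

From now on $n=3$, $\KK$ has $C^\infty$ bounded geometry, and we consider
\begin{equation}\label{NL}
\varphi''+L\varphi+V\varphi=-\kappa|\varphi|^2\varphi,\qquad\kappa>0 .
\end{equation}
By \cite[Proposition 5.1]{B}, data in $X^1$ given at any $t_0>0$ determine a unique $H^1$-solution on $(0,T]$. On compact subintervals, it is bounded in $X^1$ in terms of the norm of these data.

Let $D=(1-\Delta_\KK)^{1/2}$. For $\sigma\geq0$ and $1<r,r_1,r_2<\infty$ with $1/r=1/r_1+2/r_2$, we have the Leibniz inequality
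\begin{equation}\label{leib}
\|D^\sigma(f_1f_2f_3)\|_{L^r}\lesssim\sum_i\|D^\sigma f_i\|_{L^{r_1}}\prod_{j\neq i}\|f_j\|_{L^{r_2}} .
\end{equation}
On $\RR^3$ this is the Kato-Ponce inequality \cite{GO}. It passes to $\KK$ by H\"older's inequality, since $\|D^\sigma f\|_{L^r}$ is equivalent to the $\ell^r$ sum of the corresponding norms of the pieces of $f$ in a uniform partition of unity \cite[Chapter 7]{triebel}. With Sobolev's embedding, (\ref{leib}) shows for $s\geq1$ that $f\mapsto|f|^2f$ is Lipschitz from bounded sets of $H^s$ to $H^{s-1}$, and that
\begin{equation}\label{tame}
\||f|^2f\|_{H^{s-1}}\lesssim\|f\|_{H^1}^2\|f\|_{H^s}.
\end{equation}

\begin{Proposition}\label{wave}
Let $V$ be stable and $s\geq1$.

1) For each $w_0\in H^s\times H^s$, there is a unique $H^s$-solution of (\ref{NL}) such that $w(t)\to w_0$ in $H^s\times H^s$ as $t\to0$.

2) If a solution has data in $X^s$ and satisfies
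\begin{equation}\label{crit}
\int_0^T\|\varphi\|_{H^1}^2\,dt<\infty,
\end{equation}
then $w\in C^0([0,T];H^s\times H^s)$.

In both cases (\ref{trace}) holds. The supremum of $\|w\|_{H^s}$ is bounded in terms of $\|w_0\|_{H^s}$ in the first case, and in terms of the norm of the data and the integral (\ref{crit}) in the second.
\end{Proposition}

{\it Proof.} Equation (\ref{NL}) is (\ref{ode}) with $F=-\kappa|Bw|^2Bw$. Its right-hand side is Lipschitz on bounded sets of $H^s\times H^s$, uniformly in $t$. By (\ref{tame}),
$$\|w'\|_{H^s}\lesssim(1+\|\varphi\|^2_{H^1})\|w\|_{H^s}.$$
Gronwall's lemma gives persistence of regularity, and assertion 2). For 1), we solve the equation near $t=0$ by contraction, on an interval depending only on $\|w_0\|_{H^s}$. We then use the global existence for $t>0$. Formula (\ref{trace}) is obtained as in Proposition \ref{free}. \fin

It remains to prove (\ref{crit}) for large data. In the rest of the section, $\varphi$ is an $H^1$-solution whose data have norm at most $R$ in $X^1$. The constants $C_R$ depend on $\varphi$ only through $R$.

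\begin{Lemma}\label{energy}
Under (N), or under (A) with $b>0$, the integral (\ref{crit}) is at most $C_R$. Under (A) with $b=0$, we have
\begin{equation}\label{diss}
\sup_{(0,h]}\Big(\ell\|\varphi\|_{H^1}^2+\ell\|\varphi'\|^2+\ell^{-1}\|\varphi\|^2\Big)+\int_0^h\ell'\,\|\varphi\|_{H^1}^2\,dt\leq C_R .
\end{equation}
\end{Lemma}

{\it Proof.} For a positive function $\rho(t)$, put $\chi=[\rho,\varphi]$ and
$$\EE_\rho=\|\chi\|^2+\rho^2\Big(\|\omega\varphi\|^2+\frac\kappa2\|\varphi\|_{L^4}^4\Big).$$
We have
$$\chi'=-\rho(\omega^2\varphi+\kappa|\varphi|^2\varphi)+(\lambda_0\rho-\rho''-V\rho)\varphi .$$
The usual energy identity, which is valid for $H^1$-solutions, therefore yields
\begin{equation}\label{id}
\EE_\rho'=\rho\rho'\big(4\|\omega\varphi\|^2+3\kappa\|\varphi\|^4_{L^4}\big)+2\Re\langle\chi,(\lambda_0\rho-\rho''-V\rho)\varphi\rangle .
\end{equation}

Assume (N). There is $q\in\YY$, positive on $(0,2h]$, with $\int_0^hq^{-2}<\infty$. Indeed, if a solution $q_0>0$ on $(0,3h]$ does not have this property, then $q_0\int_t^{3h}q_0^{-2}$ does. By (\ref{conc}) and (\ref{id}), $\EE_q'\geq-(6/h+\lambda_0)\EE_q$. Hence $\EE_q\leq C_R$ on $(0,h]$. So $\|\varphi\|_{H^1}^2\leq C_Rq^{-2}$, which is integrable.

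Assume (A). Take $\rho=\sqrt\ell$, and put $\beta=1-\ell'^2/4>0$ and $\psi=\varphi/\rho$. Then
$$\rho''+V\rho=\frac{\ell''}{2\rho}+\frac{\beta}{\rho^3},\qquad\psi'=\frac{\chi}{\rho^2}.$$
So $\EE=\EE_\rho+\beta\|\psi\|^2$ satisfies
$$\EE'\geq2\ell'\|\omega\varphi\|^2-\lambda_0\EE-\ell''\,\Re\langle\chi,\psi\rangle+\beta'\|\psi\|^2 .$$
If $b<2$, the last two terms are $O(|\ell''|\EE)$. If $b=2$, then $\beta'\geq0$ and $|\ell''\langle\chi,\psi\rangle|\leq|\ell''|\beta^{-1/2}\EE$. This coefficient is integrable, since it is the modulus of the derivative of the monotone function $2\arcsin(\ell'/2)$. In both cases, Gronwall's lemma gives
$$\sup_{(0,h]}\EE+\int_0^h\ell'\|\omega\varphi\|^2dt\leq C_R .$$
This implies (\ref{crit}) if $b>0$, and (\ref{diss}) if $b=0$. \fin

When $b=0$, the weight $\ell'$ degenerates and we need dispersion. For $j\geq1$, put
$$\Pi_j=\mathbf 1_{[j,j+1)}(D),\qquad\Lambda=\sum_jj\,\Pi_j .$$
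We use Sogge's estimate \cite{sogge}, which holds in bounded geometry by \cite[Proposition 8.1]{GHS}:
\begin{equation}\label{sogge}
\|\Pi_jf\|_{L^4(\KK)}\lesssim j^{1/4}\|\Pi_jf\| .
\end{equation}
Let $B_\Lambda(t)$ be defined like $B(t)$, with $\Lambda$ in place of $\omega$.

\begin{Lemma}\label{strich}
Assume (A) with $b<2$. Let $t_*\leq h$ and $1\leq N\leq\infty$. If $\Pi_jv=0$ for $j>N$, then
$$\|B_\Lambda(\cdot)v\|_{L^4((0,t_*)\times\KK)}\lesssim\min(1,N\ell(t_*))^{1/4}\,\|v\|_{H^{1/2}},$$
with a constant independent of $t_*$ and $N$.
\end{Lemma}

{\it Proof.} Let $(\phi_j)$ be either of the sequences $(\cc_j)$, $(\sn_j)$. We have $[\phi_i,\phi_j]'=(i^2-j^2)\phi_i\phi_j$ and $[\phi_i,\phi_j](T)=0$. By (\ref{pluck}) and the bound $\|M_j\|\lesssim j^{1/2}$, there are bounded sequences $(\alpha_j)$, $(\beta_j)$ such that
$$\int_0^T\phi_i\phi_j\,dt=\frac{2\sqrt{ij}}{i^2-j^2}\,(\alpha_i\beta_j-\beta_i\alpha_j),\qquad i\neq j .$$
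The diagonal integrals are bounded by stability. Furthermore
$$\Big|\frac{2\sqrt{ij}}{i^2-j^2}-\frac1{i-j}\Big|\leq\frac1{i+j}.$$
By Hilbert's inequalities, the matrices $(1/(i-j))_{i\neq j}$ and $(1/(i+j))$ are bounded on $\ell^2$. Hence so is the Gram matrix of $(\phi_j)$, and the map $a\mapsto\sum_{j\leq N}a_j\phi_j$ is bounded from $\ell^2$ to $L^2(0,t_*)$.

Put $\eta=\min(1,N\ell(t_*))$. By (\ref{adia}), $\phi_j^2\lesssim j\ell_j\leq\eta$ on $(0,t_*)$ for $j\leq N$. So the same map has norm $O(\eta^{1/2})$ from $\ell^1$ to $L^\infty(0,t_*)$. By real interpolation, it has norm $O(\eta^{1/4})$ from the Lorentz space $\ell^{4/3,2}$ to $L^{4,2}\subset L^4$. Let $a^*$ be the decreasing rearrangement of $|a|$. Then
$$\|a\|^2_{\ell^{4/3,2}}\asymp\sum j^{1/2}(a_j^*)^2\leq\sum j^{1/2}|a_j|^2 .$$
We apply this with $a_j=\Pi_jf(x)$, and take the $L^4$ norm in $x$. Minkowski's inequality and (\ref{sogge}) give
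$$\Big\|\sum_{j\leq N}\phi_j\Pi_jf\Big\|_{L^4}^2\lesssim\eta^{1/2}\sum j^{1/2}\|\Pi_jf\|_{L^4}^2\lesssim\eta^{1/2}\|f\|_{H^{1/2}}^2 .$$
\fin

\begin{Lemma}\label{fast}
Under (A) with $b=0$, we have $\sup_{(0,T]}\|\varphi\|_{H^1}\leq C_R$.
\end{Lemma}

{\it Proof.} We may assume that $\ell'\leq1/2$ on $(0,h]$. The operator $Q=\Lambda^2-L$ is bounded from $H^\sigma$ to $H^{\sigma-1}$ for $0\leq\sigma\leq1$, and
\begin{equation}\label{round}
\varphi''+(\Lambda^2+V)\varphi=Q\varphi-\kappa|\varphi|^2\varphi .
\end{equation}
Define $v(t)$ by $\varphi=B_\Lambda v$ and $\varphi'=B_\Lambda'v$. By (\ref{adia}),
\begin{equation}\label{v}
\|\Pi_j\varphi\|^2+\ell_j^2\|\Pi_j\varphi'\|^2\asymp j\ell_j\|\Pi_jv\|^2 .
\end{equation}
Since $\ell_j\leq\ell$ and $\ell_j^{-1}\leq\ell^{-1}+\ell j^2$, estimate (\ref{diss}) gives $\|v(t)\|_{H^{1/2}}\leq C_R$ on $(0,h]$. We shall find a time at which the high frequencies of $v$ are small.

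\emph{Step 1: a good interval.} Put $t_0=h$, $t_{i+1}=t_i-\ell(t_i)$ and $J_i=[t_{i+1},t_i]$. Then $t_i$ decreases to $0$, and $|J_i|/2\leq\ell\leq|J_i|$ on $J_i$. We have
$$\log\frac{\ell(t_i)}{\ell(t_{i+1})}\leq2\max_{J_i}\ell',$$
so $\sum_i\max_{J_i}\ell'=\infty$. As $\ell''\in L^1$, it follows that $\sum_i\min_{J_i}\ell'=\infty$. Given $\varepsilon>0$ and $i_0$, estimate (\ref{diss}) therefore provides $i\in[i_0,i_1]$ such that
\begin{equation}\label{good}
\int_{J_i}\|\varphi\|_{H^1}^2\,dt\leq\varepsilon .
\end{equation}
Here $i_1$ depends only on $R$, $\varepsilon$ and $i_0$.

\emph{Step 2: a good time.} For an interval $J$ and $0<a\leq|J|$, we have the elementary inequality
$$a\|f'\|_{L^2(J)}\lesssim\|f\|_{L^2(J)}+a^2\|f''\|_{L^2(J)} .$$
We apply it on $J_i$ to $f=j\Pi_j\varphi$, with $a=\ell_j(t_i)$, and sum the squares over $j$. On $J_i$ we have $\ell_j\leq a$, $a^2(j^2+V)\leq4$ and $a^2j\leq2\ell$. Moreover, by (\ref{diss}),
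$$\ell\,\|Q\varphi-\kappa|\varphi|^2\varphi\|\lesssim\ell\,(1+\|\varphi\|^2_{H^1})\|\varphi\|_{H^1}\leq C_R\|\varphi\|_{H^1}.$$
Thus (\ref{round}), (\ref{v}) and (\ref{good}) yield
$$\int_{J_i}\sum_jj^3\ell_j\|\Pi_jv\|^2\,dt\leq C_R\,\varepsilon .$$
Choose $t_*\in J_i$ at which the integrand is at most $C_R\varepsilon/\ell(t_*)$. Let $0<\delta\leq1$. When $j\ell>\delta$, we have $j^2\ell_j\ell\geq\delta^2/\sqrt2$. So the part of $v(t_*)$ with $j\ell(t_*)>\delta$ has $H^{1/2}$ norm at most $C_R\varepsilon^{1/2}/\delta$. Applying Lemma \ref{strich} separately to this part and to the remaining one, we get
\begin{equation}\label{small}
\|B_\Lambda(\cdot)v(t_*)\|_{L^4((0,t_*)\times\KK)}\leq C_R(\delta^{1/4}+\varepsilon^{1/2}/\delta).
\end{equation}

\emph{Step 3: bootstrap.} Let $I=(t,t_*)$. We split the right-hand side of (\ref{round}) as $F_1+F_2$, with $F_1=Q\varphi$. By (\ref{voc}), $v'=\Lambda^{-1}\mathcal JB_\Lambda^*(F_1+F_2)$. Let $\sigma\in\{0,\frac12\}$. The Duhamel term $\varphi-B_\Lambda v(t_*)$ satisfies
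\begin{equation}\label{duh}
\begin{split}
\|D^\sigma(\varphi-B_\Lambda v(t_*))\|_{L^4(I\times\KK)}&+\sup_I\|v-v(t_*)\|_{H^{\sigma+1/2}}\\
&\lesssim\|F_1\|_{L^1(I;H^{\sigma-1/2})}+\|D^\sigma F_2\|_{L^{4/3}(I\times\KK)},
\end{split}
\end{equation}
uniformly in $I$. For $F_1$ this follows from Lemma \ref{strich} and Minkowski's inequality. For $F_2$ it follows from that lemma, its dual, and the Christ-Kiselev lemma \cite{CK}. The latter says that restricting an operator bounded from $L^{4/3}_t$ to $L^4_t$ to ordered pairs of times preserves its boundedness; we apply it with $\Lambda$ truncated and pass to the limit.

Put $Z(t)=\|\varphi\|_{L^4(I\times\KK)}$. This function is continuous and vanishes at $t_*$. Taking $\sigma=0$ and using (\ref{small}), we obtain
$$Z\leq C_R(\delta^{1/4}+\varepsilon^{1/2}/\delta+t_*)+CZ^3 .$$
We choose $\delta$, then $\varepsilon$, then $i_0$, depending only on $R$. By continuity, $Z$ stays as small as we wish on $(0,t_*]$. Next, put
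$$Y(t)=\|D^{1/2}\varphi\|_{L^4(I\times\KK)}+\sup_I\|v\|_{H^1}.$$
This quantity is finite for $t>0$: apply (\ref{duh}) with the whole right-hand side of (\ref{round}), which lies in $L^1(I;L^2)$, in the role of $F_1$. Now (\ref{duh}) with $\sigma=1/2$, Lemma \ref{strich}, and (\ref{leib}) with $r=4/3$, $r_1=r_2=4$, give
$$Y\leq C\|v(t_*)\|_{H^1}+C(t_*+Z^2)Y .$$
Hence $\|\varphi(t)\|_{H^1}\lesssim Y(t)\lesssim\|v(t_*)\|_{H^1}$ on $(0,t_*]$. Since $t_*\geq t_{i_1+1}$, the last norm is at most $C_R$, and so is $\|\varphi\|_{H^1}$ on $[t_*,T]$. \fin

We can now state the main nonlinear result.

\begin{Theorem}\label{nonlinear}
Assume that each of $\hat V$, $\check V$ satisfies (N) or (A), and let $s\geq1$.

1) In each Aeon, every solution of (\ref{NL}) with data in $X^s$ has traces on $\Sigma$, given by (\ref{trace}). The map $W$ from the data to $w(0)$ is a bijection from $X^s$ onto $H^s\times H^s$. Both $W$ and $W^{-1}$ are Lipschitz on bounded sets. In particular, the traces determine the solution, and they fill the same space as the traces of free fields.

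2) Let $G$ lose at most $d$ derivatives, and let $s\geq1+d$. For each $H^s$-solution $\hat\varphi$ of (\ref{NL}), there is a unique $H^{s-d}$-solution $\check\varphi$ satisfying (\ref{trans}). The map $\mathfrak S_G:X^s\to X^{s-d}$ between their data is Lipschitz on bounded sets, and so is the map in the reverse direction. It is a homeomorphism of $X^\infty$, and of $X^s$ if $d=0$.

3) Conversely, let $d\geq0$ and $s\geq1+d$. If every $H^s$-solution can be continued through (\ref{trans}) by an $H^{s-d}$-solution, then $G$ loses at most $d$ derivatives. The sharp loss is therefore the same as for free fields.
\end{Theorem}

{\it Proof.} By Lemmas \ref{energy} and \ref{fast}, the integral (\ref{crit}) is bounded on bounded sets of data. Proposition \ref{wave} then shows that $W$ is a bijection. It also shows that $w$ is bounded in $C^0([0,T];H^s\times H^s)$ when either $w(T)$ or $w(0)$ ranges over a bounded set. The Lipschitz bounds follow from Gronwall's lemma, applied to the difference of two solutions of (\ref{ode}). This proves 1).

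By (\ref{trace}), condition (\ref{trans}) is again equivalent to $\check w(0)=S_G(\omega)\hat w(0)$. So (\ref{S}) holds with the nonlinear maps $\hat W$, $\check W$, and 2) follows. Under the hypothesis of 3), assertion 1) shows that $S_G(\omega)$ maps $H^s\times H^s$ into $H^{s-d}\times H^{s-d}$. We conclude as in Theorem \ref{linear}. \fin

The last example shows that stability alone does not suffice for large cubic fields.

\begin{Example}\label{blow}\rm
Let $\KK$ be a flat torus, let $\kappa=1$, and consider real solutions $\phi(t)$ that are constant in space. The period of $\phi''+\phi+\phi^3=0$ varies continuously from $2\pi$ to $0$ as the amplitude goes from $0$ to $\infty$. Choose the amplitude $a$ so that the period is $4\pi/3$.

Start from $\phi=a$, $\phi'=0$ and move towards $\Sigma$. Take $V=1$ during a time $\pi$, after which $\phi=0$. Then take $V=0$ until $\phi'$ vanishes. At that moment $|\phi|=\theta a$, where conservation of energy gives $\theta^4=1+2a^{-2}>1$. Repeat the construction indefinitely, each time dividing the durations by $\theta$ and multiplying $V$ by $\theta^2$. The total time $T$ is finite, and $V\lesssim t^{-2}$.

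Across each interval where $V>0$, a solution $y\in\YY$ performs half a period, so that $(y,y')$ changes sign. On the other intervals $y$ is affine. Hence (\ref{H}) holds, and $V$ is stable. However, take $y$ with $y'(T)=1$. At the beginning of the $j$-th stage, $|[y,\phi]|=\theta^ja$. Thus the trace $\Gamma_y\phi$ does not exist.
\end{Example}

\begin{thebibliography}{99}

\bibitem{RIP} A. Bachelot, Wave asymptotics at a cosmological time-singularity: classical and quantum scalar fields, {\it Comm. Math. Phys.} 369 (2019), 973--1020.

\bibitem{B} A. Bachelot, Propagation of massive scalar fields in pre-Big Bang cosmologies, arXiv:2003.03356.

\bibitem{baskin} D. Baskin, Strichartz estimates on asymptotically de Sitter spaces, {\it Ann. Henri Poincar\'e} 14 (2013), 221--252.

\bibitem{BLP} N. Burq, G. Lebeau, F. Planchon, Global existence for energy critical waves in 3-D domains, {\it J. Amer. Math. Soc.} 21 (2008), 831--845.

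\bibitem{CK} M. Christ, A. Kiselev, Maximal functions associated to filtrations, {\it J. Funct. Anal.} 179 (2001), 409--425.

\bibitem{cic} S. Cicortas, Scattering for the wave equation on de Sitter space in all even spatial dimensions, arXiv:2309.07342.

\bibitem{dkr} D. Del Santo, T. Kinoshita, M. Reissig, Klein-Gordon type equations with a singular time-dependent potential, {\it Rend. Istit. Mat. Univ. Trieste} 39 (2007), 141--175.

\bibitem{fried} H. Friedrich, Smooth non-zero rest-mass evolution across time-like infinity, {\it Ann. Henri Poincar\'e} 16 (2015), 2215--2238.

\bibitem{GY} A. Galstian, K. Yagdjian, Global solutions for semilinear Klein-Gordon equations in FLRW spacetimes, {\it Nonlinear Anal.} 113 (2015), 339--356.

\bibitem{GO} L. Grafakos, S. Oh, The Kato-Ponce inequality, {\it Comm. Partial Differential Equations} 39 (2014), 1128--1157.

\bibitem{GHS} C. Guillarmou, A. Hassell, A. Sikora, Restriction and spectral multiplier theorems on asymptotically conic manifolds, arXiv:1012.3780.

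\bibitem{hartman} P. Hartman, {\it Ordinary Differential Equations} (Wiley, 1964).

\bibitem{hille} E. Hille, Non-oscillation theorems, {\it Trans. Amer. Math. Soc.} 64 (1948), 234--252.

\bibitem{hiro} F. Hirosawa, On the energy estimate for Klein-Gordon type equations with time dependent singular mass, lecture report (in Japanese), Kumamoto University.

\bibitem{lewis} H. R. Lewis, Classical and quantum systems with time-dependent harmonic-oscillator-type Hamiltonians, {\it Phys. Rev. Lett.} 18 (1967), 510--512.

\bibitem{li} W. Li, Scattering towards the singularity for the wave equation and the linearized Einstein-scalar field system in Kasner spacetimes, arXiv:2401.08437.

\bibitem{NY} M. Nakamura, T. Yoshizumi, The Cauchy problem for semi-linear Klein-Gordon equations in Friedmann-Lema\^itre-Robertson-Walker spacetimes, {\it J. Differential Equations} 438 (2025), 113395.

\bibitem{ccc} R. Penrose, {\it Cycles of Time} (Bodley Head, 2010).

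\bibitem{ring} H. Ringstr\"om, Linear systems of wave equations on cosmological backgrounds with convergent asymptotics, arXiv:1707.02803.

\bibitem{sogge} C. D. Sogge, Concerning the $L^p$ norm of spectral clusters for second-order elliptic operators on compact manifolds, {\it J. Funct. Anal.} 77 (1988), 123--138.

\bibitem{triebel} H. Triebel, {\it Theory of Function Spaces II} (Birkh\"auser, 1992).

\bibitem{vasy} A. Vasy, The wave equation on asymptotically de Sitter-like spaces, {\it Adv. Math.} 223 (2010), 49--97.

\bibitem{weyl} H. Weyl, \"Uber gew\"ohnliche Differentialgleichungen mit Singularit\"aten und die zugeh\"origen Entwicklungen willk\"urlicher Funktionen, {\it Math. Ann.} 68 (1910), 220--269.

\end{thebibliography}
\end{document}
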